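\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newenvironment{remark}[1][Remark]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\avg}{avg}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\inner}[2]{\langle#1 , #2\rangle}
\numberwithin{equation}{section}

\title{The Critical Curvature Decay for Liouville-type Theorems on Manifolds and Smooth Metric Measure Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
For each $n\geq 6$ we construct a complete Riemannian $n$-manifold with $Ric\geq -C_\alpha(1+r)^{-\alpha}$ for every $\alpha<n$ which has infinitely many ends and an infinite dimensional space of bounded harmonic functions. Li and Tam showed that this cannot happen for any $\alpha>n$, so the exponent is sharp. In particular, asymptotically nonnegative Ricci curvature does not imply that there are finitely many ends. The manifolds come from smooth metric measure spaces, for which we show that no polynomial decay of the Bakry-Emery Ricci tensor gives finiteness. Finiteness does hold, for an arbitrary potential, when this tensor is nonnegative outside a compact set.
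\end{abstract}

\section{Introduction}

Let $(M^n,g)$ be a complete connected Riemannian manifold and let $f$ be a smooth function on $M$. The triple $(M^n,g,e^{-f}dvol)$ is called a smooth metric measure space. Its Laplacian is $\Delta_f=\Delta-\inner{\nabla f}{\nabla\,\cdot\,}$, and solutions of $\Delta_f u=0$ are called f-harmonic. Its curvature is measured by the N-Bakry-Emery Ricci tensors
\[
Ric_f^N=Ric+\hess f-\frac1N\,df\otimes df,\qquad 0<N\leq\infty .
\]
These increase with $N$, and we write $Ric_f$ for $Ric_f^\infty$. Throughout, $r$ is the distance from a fixed point $o$.

Yau \cite{Yau} proved that bounded harmonic functions are constant when $Ric\geq0$. Brighton \cite{Br} extended this to bounded f-harmonic functions under $Ric_f\geq 0$, with no condition on $f$; see also \cite{XDLi,MW,WW}. A basic question about these theorems is how much negative curvature they tolerate. The conclusion itself is lost at once.

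\begin{example}
\label{example}
On the real line take a smooth $f$ with $f(x)=-\abs{x}$ for $\abs{x}\geq1$. Then $Ric_f=f''$ vanishes outside a compact set, and
\begin{equation}
u(x)=\int_0^x e^{f(s)}\,ds
\end{equation}
is bounded, f-harmonic and not constant.
\end{example}

What one expects to survive is that the bounded harmonic functions form a finite dimensional space and that $M$ has finitely many ends. If $Ric\geq0$ outside a compact set, the first statement is due to Donnelly \cite{Do}, and the second to Cai \cite{Cai} and Li and Tam \cite{LT92}. Now let $k\geq 0$ be a nonincreasing function. If the \emph{sectional} curvature is at least $-k(r)$ and
\begin{equation}\label{abresch}
\int_0^\infty r\,k(r)\,dr<\infty,
\end{equation}
then both statements hold by work of Abresch \cite{Ab} and Kasue \cite{Ka}. For the Ricci curvature, Li and Tam \cite{LT92} proved both statements when $Ric\geq-k(r)$ and
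\begin{equation}\label{litam}
\int_0^\infty r^{n-1}k(r)\,dr<\infty .
\end{equation}
Thus, for $k=C(1+r)^{-\alpha}$, the sectional theory needs $\alpha>2$ and the Ricci theory needs $\alpha>n$. Condition \eqref{abresch} is the one suggested by scaling, and a manifold with $Ric\geq -k(r)$ for such a $k$ is said to have asymptotically nonnegative Ricci curvature. Function theory on this class has been developed under additional hypotheses on the ends \cite{LT95,GS}. To our knowledge it has not been settled whether \eqref{abresch} can replace \eqref{litam}. We show that it cannot, and that the exponent of Li and Tam is the true one.

\begin{theorem}
\label{riem}
For every $n\geq6$ there is a complete Riemannian manifold $(M^n,g)$ such that for every $\alpha<n$,
\begin{equation}
Ric\geq-C_\alpha(1+r)^{-\alpha}g,
\end{equation}
and such that $M$ has infinitely many ends and an infinite dimensional space of bounded harmonic functions with finite Dirichlet integral. For $n=5$ the same is true with $\alpha<3$.
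\end{theorem}

In particular the space of harmonic functions of a given polynomial growth can be infinite dimensional under asymptotically nonnegative Ricci curvature. Theorem~\ref{riem} is deduced from the following statement about smooth metric measure spaces.

\begin{theorem}
\label{weighted}
Let $n\geq4$ and $0<N\leq\infty$. There is a complete smooth metric measure space $(M^n,g,e^{-f}dvol)$ such that for every $\alpha<n+N$,
\begin{equation}
Ric_f^N\geq-C_\alpha(1+r)^{-\alpha}g,
\end{equation}
and such that $M$ has infinitely many ends and an infinite dimensional space of bounded f-harmonic functions with finite Dirichlet integral. For $n=3$ the same is true with $\alpha<3$.
\end{theorem}

The space is an infinite binary tree, and the problem is to make one end split into two with very little negative curvature. We begin with a cylinder $\mathbb{R}\times F$, which has two ends and nonnegative curvature. A conformal change built from a Green function opens a conical entrance at one point. Some negative curvature has to appear, but the Green function spreads a fixed amount of it over a ball of radius $R$ as large as we like. If that ball has volume $R^\nu$, the curvature is bounded below by $-CR^{-\nu}$, and $F$ can be chosen so that $\nu$ is close to $n+N$. Each half of the cylinder is then bent outward by a very small angle. After that, concavity of the weight allows it to open into a cone with no further negative curvature, and this cone enters the next cylinder.

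When $N=\infty$ and $n\geq4$, the negative curvature in Theorem~\ref{weighted} decays faster than every power of $r$. In the last section we show that compactly supported negative curvature is harmless, whatever the potential.

\begin{theorem}
\label{finite}
Let $(M,g,e^{-f}dvol)$ be a complete smooth metric measure space with $Ric_f\geq0$ outside a compact set. Then the space of bounded f-harmonic functions is finite dimensional.
\end{theorem}

\begin{remark}
For constant $f$, Theorem~\ref{finite} is Donnelly's theorem. The ends of such spaces were studied in \cite{Wu} under growth conditions on $f$.
\end{remark}
\begin{remark}
Finiteness of the number of ends under asymptotically nonnegative Ricci curvature is asserted in \cite{Baz}, on the basis of a volume comparison for balls with arbitrary centers. Theorem~\ref{riem} contradicts that assertion. Note that volume doubling at arbitrary centers already fails for a manifold with one Euclidean end and one cylindrical end.
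\end{remark}
\begin{remark}
We do not decide the endpoint $\alpha=n$, the sharp exponent for $n=5$, or the Riemannian question for $n=3,4$.
\end{remark}

\section{Proof of Theorems 1 and 2}

Unless stated otherwise, $n\geq3$ and $0<N<\infty$. Volumes, integrals and the averages $\avg_S u$ are taken with respect to the weighted measure, or the weighted area if $S$ is a hypersurface. We put
\begin{equation}
\Theta=e^{-2f/N}\left(\abs{\nabla f}^2+\abs{\Delta f}\right).
\end{equation}
This quantity is needed only to pass from Theorem~\ref{weighted} to Theorem~\ref{riem}.

We first record three warped product formulas. In each case $Ric_f^N$ has no mixed radial-tangential terms. If $g=dy^2+\varphi(y)^2g_{S^j}$ and $e^{-f}=\psi(y)^N$, its radial and tangential eigenvalues are
\begin{equation}\label{rot}
-j\frac{\varphi''}{\varphi}-N\frac{\psi''}{\psi},
\qquad
-\frac{\varphi''}{\varphi}+(j-1)\frac{1-\varphi'^2}{\varphi^2}-N\frac{\varphi'\psi'}{\varphi\psi}.
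\end{equation}
Take $j=n-1$ and use $\rho=\varphi$ as the coordinate, so that $g=V^{-1}d\rho^2+\rho^2g_{S^{n-1}}$. With $D=\rho\,\partial_\rho$, $a=-Df$ and $q=\frac12D\log V$, the eigenvalues \eqref{rot} become
\begin{equation}\label{rho}
\frac{V}{\rho^2}\Big(a-\frac{a^2}{N}-Da-(n-1+a)q\Big),
\qquad
\frac{V}{\rho^2}\Big((n-2)(V^{-1}-1)-q-a\Big).
\end{equation}
Finally, let $(F^{n-1},g_F,e^{-f_F}dvol)$ have $Ric^N_{f_F}\geq\kappa$, and put $\ell=n+N-1>2$. For $g=dt^2+\Phi(t)^2g_F$ and $e^{-f}=\Phi^Ne^{-f_F}$, and a unit vector $v$ tangent to $F$,
\begin{equation}\label{warp}
Ric_f^N(\partial_t,\partial_t)=-\ell\,\frac{\Phi''}{\Phi},
\qquad
Ric_f^N(v,v)\geq\frac{\kappa-\Phi\Phi''-(\ell-1)\Phi'^2}{\Phi^2}.
\end{equation}

For constants $V$ and $a$, the \emph{cone} $\mathcal C(V,a)$ is $(0,\infty)\times S^{n-1}$ with metric $V^{-1}d\rho^2+\rho^2g_{S^{n-1}}$ and weight $e^{-f}=\rho^a$. We call it \emph{admissible} if
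\begin{equation}\label{adm}
0<V<1,\qquad 0<a<\min\{N,\ (n-2)(V^{-1}-1)\}.
\end{equation}
By \eqref{rho}, an admissible cone has $Ric_f^N>0$.

The next lemma is the smooth case of the time change formula of \cite{St}.

\begin{lemma}\label{time}
Let $0<N_0<N$. There is $c_0=c_0(n,N_0,N)$ such that the following holds for $c\geq c_0$. Let $w>0$ be smooth, and put $h=c^{-1}\log w$, $\tilde g=e^{2h}g$ and $\tilde f=f+(n-2)h$. Then the Dirichlet integrals of $(g,f)$ and $(\tilde g,\tilde f)$ coincide, and
\begin{equation}
\widetilde{Ric}{}^N_{\tilde f}\geq Ric_f^{N_0}-\frac{\Delta_fw}{c\,w}\,g .
\end{equation}
\end{lemma}
\begin{proof}
The new measure is $e^{2h}$ times the old one, which gives the first claim. Let $v$ be a vector, $\xi=df(v)$ and $\zeta=dh(v)$. The conformal change formulas for $Ric$ and $\hess$ give
\[
\widetilde{Ric}{}^N_{\tilde f}(v,v)=Ric_f^{N_0}(v,v)-(\Delta_fh)\abs{v}^2
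+\Big[\frac{\xi^2}{N_0}-\frac{(\xi+(n-2)\zeta)^2}{N}-(n-2)\zeta^2-2\xi\zeta\Big].
\]
The coefficient of $\xi^2$ in the bracket is positive, so the bracket is at least $-c_0\zeta^2$ for some $c_0>0$. Now use $\Delta_fh+c\abs{\nabla h}^2=\Delta_fw/(cw)$.
\end{proof}

We also use the following standard facts about complete spaces with $Ric_f^{N_0}\geq0$ and $N_0<\infty$; see \cite{XDLi,Gr}. All constants depend only on $n$ and $N_0$. Volumes of balls are doubling. A ball $B$ of radius $s$ satisfies $\int_B\abs{u-\avg_Bu}^2\leq Cs^2\int_B\abs{\nabla u}^2$. A positive f-harmonic function $u$ on $B(x,s)$ satisfies $\abs{\nabla\log u}(x)\leq C/s$. The minimal Green function $G(z,x)$ is comparable to $\int_{d(z,x)}^\infty s\,vol_f(B(z,s))^{-1}ds$ whenever this integral is finite.

The main step is the construction of one branching piece.

\begin{proposition}\label{piece}
Let $2<\alpha<n+N$ if $n\geq4$, and let $2<\alpha<3$ if $n=3$. There are an admissible cone $\mathcal C=\mathcal C(V_0,a_0)$ with $a_0<1$ and constants $\rho_0,B_0,C_0>0$ with the following property. For every $\epsilon\in(0,1)$ and every admissible cone $\mathcal C'$ there is a complete smooth metric measure space $P$ with boundary, diffeomorphic to $\mathbb{R}\times S^{n-1}$ minus an open ball, such that:
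\begin{enumerate}
\item[a.)] A collar of $\partial P$ is isometric to a collar of the boundary of $\{\rho\geq\rho_0\}\subset\mathcal C$ and has weight $B_0\rho^{a_0}$. Each of the two ends of $P$ is eventually an outer region $\{\rho\geq const\}$ of $\mathcal C'$, with the weight multiplied by a constant.
\item[b.)] $Ric_f^N\geq-\epsilon\,(1+d(\cdot,\partial P))^{-\alpha}$.
\item[c.)] $\Theta\leq C_0$.
\item[d.)] Cut each conical end along a sphere $\{\rho=const\}$, and let $P'$ be the compact part. If $S$ is either of these spheres and $u$ is Lipschitz, then
\[
\abs{\avg_{\partial P}u-\avg_Su}^2\leq C_0\int_{P'}\abs{\nabla u}^2 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
In Steps 1 to 3 and Step 6, the constants $C$ and $c_1$, and those implicit in $\asymp$, are independent of $\epsilon$, $\mathcal C'$ and the parameters $\delta,R,L$ introduced below.

\medskip
\noindent\emph{Step 1. The cross section.} Put $j=n-2$. Choose $N_0\in(0,N)$ and $b,\gamma\in(0,1)$ so that $\nu>\alpha$, where
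\[
\nu=2+jb+N_0\gamma\quad\text{if } n\geq4,\qquad \nu=2+b\quad\text{if } n=3.
\]
Let $Z$ be $\mathbb{R}^{n-1}$ with metric $dy^2+\varphi^2g_{S^j}$ and weight $\psi^{N_0}$, where
\[
\varphi=y(1+y^2)^{(b-1)/2},\qquad \psi=1+\theta(1+y^2)^{\gamma/2}.
\]
Here $\theta>0$ is small if $n\geq4$, and $\theta=0$ if $n=3$. We compute
\[
-\frac{\varphi''}{\varphi}=\frac{(1-b)(3+by^2)}{(1+y^2)^2},\qquad
\frac by\leq\frac{\varphi'}{\varphi}\leq\frac1y,\qquad
0\leq\frac{\psi'}{\psi}\leq\frac{y}{1+y^2},
\]
and $\psi''\leq0$ for $y^2\geq(1-\gamma)^{-1}$. If $j\geq2$, then $(1+y^2)(1-\varphi'^2)/\varphi^2\to\infty$ as $y\to\infty$. So in all cases there is $y_1$, independent of $\theta$, such that
\begin{equation}\label{far}
\psi''\leq0\quad\text{and}\quad (j-1)\frac{1-\varphi'^2}{\varphi^2}-N_0\frac{\varphi'\psi'}{\varphi\psi}\geq0\qquad\text{for } y\geq y_1 .
\end{equation}
On $[0,y_1]$ the terms of \eqref{rot} containing $\psi$ are $O(\theta)$. Hence we can fix $\theta$ so that $Ric_f^{N_0}\geq c_1(1+y^2)^{-1}$ on $Z$.

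Next we close $Z$ up. Fix a smooth function $\sigma$ on $[0,4]$ with $\sigma(y)=y$ on $[0,1]$, $\sigma(4-y)=\sigma(y)$, and $\sigma''<0$ on $(1,3)$. For $R\geq\max\{y_1,2\}$ put
\[
\varphi_R(y)=\varphi(R\sigma(y/R)),\qquad\psi_R(y)=\psi(R\sigma(y/R)),\qquad 0\leq y\leq4R.
\]
The metric $g_R=dy^2+\varphi_R^2g_{S^j}$ and the weight $e^{-f_R}=\psi_R^{N_0}$ define a smooth weighted sphere $F_R$, which agrees with $Z$ on $\{y\leq R\}$. On $[R,3R]$ we have
\[
-\varphi_R''/\varphi_R\geq c_1R^{-2}(\sigma'^2+\abs{\sigma''})\geq c_1R^{-2}.
\]
Both inequalities in \eqref{far} hold there for $\varphi_R$ and $\psi_R$, since $\sigma''\leq0$ and $\abs{\sigma'}\leq1$. Thus
\begin{equation}\label{FR}
Ric_{f_R}^{N}\geq Ric_{f_R}^{N_0}\geq c_1R^{-2},\qquad Ric>0,\qquad f_R\leq0,\qquad vol_f(F_R)\asymp R^{\nu-1}.
\end{equation}
If $y'$ is the distance to the nearer pole of $F_R$, then
\begin{equation}\label{thetaF}
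e^{-2f_R/N}\leq C(1+y')^2,\qquad\abs{\nabla f_R}^2+\abs{\Delta f_R}\leq C(1+y')^{-2}.
\end{equation}
In particular $\Theta\leq C$ on $F_R$.

\medskip
\noindent\emph{Step 2. The entrance.} Let $Y=\mathbb{R}\times Z$, with coordinate $t$ on the first factor. Let $z$ be the point $t=y=0$ and let $d$ be the distance from $z$. Then $Ric_f^{N_0}\geq0$ on $Y$ and $vol_fB(z,s)\asymp s^\nu$ for $s\geq1$. Since $\nu>2$, there is a minimal Green function $G$ with pole $z$. We normalize it by $G\sim d^{2-n}$ at $z$. It satisfies
\[
G\asymp d^{2-\nu},\qquad\abs{\nabla G}\leq Cd^{1-\nu}\qquad\text{for } d\geq1.
\]
Fix a smooth convex function $\eta$ with $\eta(x)=0$ for $x\leq1$ and $\eta(x)=x-\frac32$ for $x\geq2$. For small $\delta>0$ put
\[
w=1+\delta\,\eta(G/\delta).
\]
Then $w\geq1$, $w=1$ outside a compact set, and $w=G+1-\frac32\delta$ near $z$. Away from $z$,
\begin{equation}\label{sink}
\Delta_fw=\delta^{-1}\eta''(G/\delta)\abs{\nabla G}^2.
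\end{equation}
This vanishes outside the region $\{\delta\leq G\leq2\delta\}$. In that region $d\asymp\delta^{-1/(\nu-2)}$ and $0\leq\Delta_fw\leq Cd^{-\nu}$.

Fix $c\geq c_0$ so large that $\beta=(n-2)/c<1$ and
\[
a_0=\frac{(n-2)\beta}{1-\beta}<\min\{1,N\},\qquad\text{and put}\quad V_0=(1-\beta)^2 .
\]
Then $\mathcal C=\mathcal C(V_0,a_0)$ is admissible, because $V_0^{-1}-1=\beta(2-\beta)/(1-\beta)^2>\beta/(1-\beta)$. The transformation of Lemma~\ref{time}, applied to Euclidean space with a constant weight and with $w=\abs{x}^{2-n}$, produces exactly $\mathcal C$, with $\rho=\abs{x}^{1-\beta}$ and up to a constant factor in the weight.

Take normal coordinates $x$ at $z$ and dilate the annulus $\{r_0/2\leq\abs{x}\leq r_0\}$ to unit size. As $r_0\to0$ the suitably normalized triple $(g,f,w)$ converges smoothly to the Euclidean triple just described, uniformly in $\delta$. Use a cut-off function to change $(g,f,w)$ into $(g_{Eucl},f(z),\abs{x}^{2-n})$ on $\{\abs{x}\leq r_0/2\}$, leaving it unchanged on $\{\abs{x}\geq r_0\}$. Since $\mathcal C$ has strictly positive curvature, we can fix a small $r_0$, independent of $\delta$, for which the transformed space has $Ric_f^N>0$ on the annulus. Now remove $\{\abs{x}<r_0/4\}$ and apply the transformation of Lemma~\ref{time}. The boundary of the resulting space will be $\partial P$. It has the collar required in a.).

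On the remaining part of $Y$ the function $h=c^{-1}\log w$ satisfies
\begin{equation}\label{hbounds}
0\leq h\leq C,\qquad\abs{\nabla h}\leq C(1+d)^{-1},\qquad\abs{\Delta_fh}\leq C(1+d)^{-2}.
\end{equation}
So the new distance to $\partial P$ is at most $C(1+d)$. By Lemma~\ref{time} and \eqref{sink}, the new space has $Ric_f^N\geq-Cd^{-\nu}$ on $\{\delta\leq G\leq2\delta\}$ and $Ric_f^N\geq0$ elsewhere. Since $\nu>\alpha$, we can fix $\delta$ so small that b.) holds.

Take $R$ so large that all of these changes occur in $\{\abs{t}<R,\ y<R\}$. We may then regard them as changes of $Y_R=\mathbb{R}\times F_R$. As $d\geq y$, the bounds \eqref{thetaF} and \eqref{hbounds} give $\Theta\leq C$ on the resulting space.

\medskip
\noindent\emph{Step 3. Bending the two ends.} The two ends are treated in the same way. Put $\tau=\abs{t}-10R$. Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. On $\{\tau\geq0\}$ replace the product by the warped product in \eqref{warp}, with
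\[
\Phi=1+\chi(\tau/R)\big(\sqrt{1+\tau/L}-1\big),\qquad L\geq R.
\]
On $\{0\leq\tau\leq R\}$ we have $\abs{\Phi'}\leq C/L$ and $\abs{\Phi''}\leq C/(RL)$, so $Ric_f^N\geq-C/(RL)$. These points lie within distance $CR$ of $\partial P$. Hence b.) holds there if
\begin{equation}\label{L}
L=C_1\epsilon^{-1}R^{\alpha-1}
\end{equation}
with $C_1$ a large constant. On $\{\tau\geq R\}$ we have $\Phi''<0$ and $\Phi'^2\leq(2L)^{-2}$. By \eqref{warp} and \eqref{FR}, $Ric_f^N>0$ there as soon as $L/R$ is large. Since $2<\alpha<\nu$, we can now fix $R$ so large that this is the case and
\begin{equation}\label{LR}
R\leq L\leq R^{\nu-1}.
\end{equation}
By \eqref{thetaF}, on the warped part $\Theta\leq C+CR^2(\Phi'^2+\Phi\abs{\Phi''})\leq C$.

Let $A(\tau)$ be the weighted area of the cross section, and call $\int d\tau/A$ the \emph{resistance} of an interval. Since $A=\Phi^\ell\,vol_f(F_R)$ and $\ell>2$, the resistance of the whole end $\{\abs{t}\geq R\}$ is at most $C(R+L)R^{1-\nu}$. By \eqref{LR} this is at most $C$.

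\medskip
\noindent\emph{Step 4. Making the cross section round.} There is a path $(g_s,f_s)$ of weighted metrics with $Ric^N_{f_s}>0$ from $F_R$ to a round sphere with $f=0$. First replace $f_R$ by $\lambda f_R$ and let $\lambda$ decrease from $1$ to $0$. Positivity is preserved because
\[
Ric^N_{\lambda f_R}\geq\lambda Ric^N_{f_R}+(1-\lambda)Ric .
\]
Then deform $\varphi_R$ linearly to $\frac{4R}{\pi}\sin\frac{\pi y}{4R}$. This preserves $\varphi''/\varphi<0$, and hence $Ric>0$. Since $f_R\leq0$, the value of $\Theta$ along the path is at most its value on $F_R$.

We parametrize the path smoothly by $s\in\mathbb{R}$, so that it is constant for $s\leq0$ and for $s\geq1$. By Moser's theorem \cite{Mo} we may pull back by a family of diffeomorphisms, starting at the identity, and assume that the normalized weighted measure of $(g_s,f_s)$ does not depend on $s$.

Put $\varrho=L+\tau$, so that $\Phi^2=\varrho/L$ for $\tau\geq R$. Replace the end by
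\[
g=d\varrho^2+\Phi^2g_s,\qquad e^{-f}=\Phi^Ne^{-f_s},\qquad s=\Lambda^{-1}\log(\varrho/\varrho_1),
\]
where $\Lambda\geq1$ and $\varrho_1$ is large. In this step the implied constants may depend on the path, but not on $\Lambda$ or $\varrho_1$. The shape operator of a level set is $(\Phi'/\Phi)I+E$, where
\[
E=O(\Lambda^{-1}\varrho^{-1}),\qquad\partial_\varrho E=O(\Lambda^{-1}\varrho^{-2}).
\]
The derivatives of $E$ along unit tangent vectors are $O(\Lambda^{-1}\varrho^{-1}\Phi^{-1})$. The same three bounds hold for $\partial_\varrho f+N\Phi'/\Phi$ in place of $E$. Let $\kappa>0$ be a lower bound for $Ric^N_{f_s}$ along the path. For a unit vector $v$ tangent to a level set, the Riccati, Codazzi and Gauss equations give
\begin{equation}
\begin{split}
Ric_f^N(\partial_\varrho,\partial_\varrho)&=\frac{\ell}{4\varrho^2}+O(\Lambda^{-1}\varrho^{-2}),\\
Ric_f^N(\partial_\varrho,v)&=O(\Lambda^{-1}\varrho^{-1}\Phi^{-1}),\\
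Ric_f^N(v,v)&\geq\kappa\,\Phi^{-2}-O(\varrho^{-2}).
\end{split}
\end{equation}
In the second line, the term $-(\Phi'/\Phi)df(v)$ coming from $\hess f$ cancels the leading term of $-\frac1Ndf\otimes df$. Note that $\Phi/\varrho\to0$ as $\varrho\to\infty$. Hence $Ric_f^N>0$ if we first take $\Lambda$ large and then $\varrho_1$ large.

The value of $\Theta$ differs from its value for $(g_s,f_s)$ by $O(\Phi^2/\varrho^2)$. The resistance of $\{\varrho\geq\varrho_1\}$ is $O(\int_{\varrho_1}^\infty\Phi^{-\ell}d\varrho)$. We take $\varrho_1$ so large that both are at most $1$.

\medskip
\noindent\emph{Step 5. Opening to a cone.} Write $\mathcal C'=\mathcal C(V',a')$. Far out, the end is now rotationally symmetric. In the notation of \eqref{rho} it has $a=N$ and $q=-1$, and $V\to0$ as $\rho\to\infty$. By \eqref{adm} we can choose $q_*>0$ with
\begin{equation}\label{qstar}
(n-1+a')q_*<a'-\frac{a'^2}{N},\qquad q_*+a'<(n-2)(V'^{-1}-1).
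\end{equation}
Starting at a large radius $\rho_1$, we redefine $f$ and $V$ by prescribing $a$ and $q$ as smooth functions of $\log\rho$.
\begin{enumerate}
\item[i.)] On an interval of length one, decrease $a$ from $N$ to $a'$, keeping $q=-1$. From then on keep $a=a'$.
\item[ii.)] On the next interval of length one, increase $q$ from $-1$ to $q_*$.
\item[iii.)] Keep $q=q_*$ on an interval of suitable length, and then decrease $q$ to $0$ on an interval of length one. From then on keep $q=0$.
\end{enumerate}
For large $\rho_1$, the function $V$ is very small in i.) and ii.). So the length in iii.) can be chosen to make the final value of $V$ equal to $V'$, and then $V\leq V'$ throughout. The end is now eventually $\mathcal C'$, which completes a.).

In i.) the first expression in \eqref{rho} is positive because $Da\leq0$, $0<a\leq N$ and $q=-1$. The second is positive because $V$ is small. Afterwards both are positive by \eqref{qstar}. This completes b.).

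For $\rho\geq\rho_1$, the quantity $\Theta$ is bounded by a multiple of $e^{-2f/N}V\rho^{-2}$, with a factor independent of $\rho_1$. The first inequality in \eqref{qstar} gives $q_*<1-a'/N$. Thus
\[
D\log\big(e^{-2f/N}V\rho^{-2}\big)=2\Big(\frac aN+q-1\Big)\leq0 .
\]
Similarly, the resistance of $\{\rho\geq\rho_1\}$ is $\int_{\rho_1}^\infty\frac{\rho}{\sqrt VA}\frac{d\rho}{\rho}$, and
\[
D\log\frac{\rho}{\sqrt VA}=2-n-q-a\leq-a' .
\]
The values at $\rho_1$ of these two functions are constant multiples of $\rho_1^{-2}$ and $\rho_1^{2-\ell}$. So for large $\rho_1$, both $\Theta$ and the resistance are at most $1$ on $\{\rho\geq\rho_1\}$. This completes c.), and the total resistance of each end $\{\abs{t}\geq R\}$ is at most $C$.

\medskip
\noindent\emph{Step 6. The estimate d.)} Normalize $\int_{P'}\abs{\nabla u}^2=1$. On $P\cap\{\abs{t}\leq10R\}$ the Dirichlet integral is comparable to that of $Y_R$. Indeed, by Lemma~\ref{time} the two are equal outside the fixed neighborhood $\{\abs{x}\leq r_0\}$ of $z$. Extend $u$ over the removed ball, increasing the Dirichlet integral by at most a fixed factor. Let $u_s$ be the average of $u$ over $B(z,s)\subset Y_R$.

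The trace and Poincar\'e inequalities on the fixed ball $B(z,1)$ give $\abs{\avg_{\partial P}u-u_1}\leq C$. The space $Y_R$ has $Ric_f^{N_0}\geq0$, and $vol_fB(z,s)\asymp s^\nu$ for $1\leq s\leq10R$. Hence the Poincar\'e inequality gives
\[
\abs{u_s-u_{s'}}\leq Cs^{1-\nu/2}\qquad\text{for } 1\leq s\leq s'\leq\min\{2s,10R\}.
\]
Since $\nu>2$, summing over dyadic scales yields $\abs{u_1-u_{10R}}\leq C$. The slab $Q=\{\abs{t}\leq R\}$ lies in $B(z,10R)$ and has comparable volume, so also $\abs{u_{10R}-\avg_Qu}\leq C$.

Finally, the normalized measure is the same on all cross sections, from $Q$ out to $S$. By the Schwarz inequality, the averages of $u$ over two cross sections therefore differ by at most $C$ times the square root of the resistance between them. The slab has resistance at most $CR^{2-\nu}$, and each end has resistance at most $C$. Thus $\abs{\avg_Qu-\avg_Su}\leq C$, which proves d.).
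\end{proof}

\begin{proof}[Proof of Theorem~\ref{weighted}]
If $N<\infty$ put $N_i=N$, and if $N=\infty$ put $N_i=i$, for $i\geq1$. Choose exponents $\alpha_i$ allowed in Proposition~\ref{piece} for $N_i$, increasing to $n+N$ if $n\geq4$ and to $3$ if $n=3$. Let $\mathcal C_i$ be the cone which the proposition provides for $(N_i,\alpha_i)$. Then $\mathcal C_{i+1}$ is admissible for $N_i$. When $N=\infty$ this is because its weight exponent is less than $1$.

Let $M_0$ be $\mathbb{R}^n$ with any metric and weight that agree with an outer region of $\mathcal C_1$ outside a compact set, and fix $o\in M_0$. Suppose that $M_{i-1}$ has been constructed and has $2^{i-1}$ ends, each an outer region of $\mathcal C_i$ up to a constant factor in the weight. We treat each end as follows.

Let $\rho_0,a_0,C_0$ be the constants of the proposition for $(N_i,\alpha_i)$, and let $P$ be a piece with $\mathcal C'=\mathcal C_{i+1}$. Cut the end along the sphere $\{\rho=\lambda\rho_0\}$, which we call a sphere of generation $i$. Attach $P$ with its metric multiplied by $\lambda^2$ and its weight multiplied by $B\lambda^{a_0}$. Here $B$ is the constant, independent of $\lambda$ and $\epsilon$, that makes the weights agree. By a.) the result is smooth.

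This rescaling multiplies the Dirichlet integral by $B\lambda^{n-2+a_0}$, and it multiplies $\Theta$ by $B^{2/N_i}\lambda^{2a_0/N_i-2}$. Recall that $a_0<N_i$ and that $C_0$ does not depend on $\epsilon$. So we can fix $\lambda\geq1$ such that the sphere is at distance at least $i$ from $o$, and such that on the attached piece $\Theta\leq1$ and d.) holds with $4^{-i}$ in place of $C_0$.

Only now do we choose $\epsilon$. Let $D_0$ be the largest distance from $o$ to a point of the sphere. On the attached piece $r\leq D_0+\lambda\,d(\cdot,\partial P)$, where the last distance is taken before rescaling. With $\epsilon=(1+D_0+\lambda)^{-\alpha_i}$, property b.) gives
\begin{equation}\label{stage}
Ric_f^N\geq Ric_f^{N_i}\geq-(1+r)^{-\alpha_i}
\end{equation}
on the attached piece. Doing this on every end defines $M_i$.

Let $\Omega_i$ be the compact domain bounded by the spheres of generation $i$, and let $M=\bigcup_i\Omega_i$. Then $M$ is complete, and $M\setminus\Omega_i$ has $2^{i-1}$ unbounded components. Cutting off a conical end does not change the distances between the remaining points, so the upper bounds for $r$ used in \eqref{stage} remain valid in $M$. Given $\alpha$ as in the theorem, we have $\alpha_i\geq\alpha$ for all but finitely many $i$, and the remaining generations form a compact set. This proves the curvature bound. We also note for later use that $\Theta$ is bounded on $M$ when $N<\infty$.

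It remains to produce f-harmonic functions. Let $v$ be a Lipschitz function with compact support and let $S$ be a sphere of generation $l$. Applying d.) along a branch of the tree starting at $S$, we find
\begin{equation}\label{chain}
\abs{\avg_Sv}\leq\sum_{i\geq l}2^{-i}\Big(\int_M\abs{\nabla v}^2\Big)^{1/2}=2^{1-l}\Big(\int_M\abs{\nabla v}^2\Big)^{1/2}.
\end{equation}
Fix $i$ and a component $E$ of $M\setminus\Omega_i$. Let $\chi_E:M\to[0,1]$ be smooth, equal to $1$ on $E$ and to $0$ on the other components. For $m>i$ let $u_m$ be f-harmonic in $\Omega_m$ and equal to $\chi_E$ outside. Then $0\leq u_m\leq1$ and $\int\abs{\nabla u_m}^2\leq\int\abs{\nabla\chi_E}^2$. A subsequence converges locally smoothly to a bounded f-harmonic function $u_E$ with finite Dirichlet integral.

Apply \eqref{chain} to $u_m-\chi_E$ and pass to the limit. As $l\to\infty$, the averages of $u_E$ over spheres of generation $l$ tend to $1$ in $E$ and to $0$ in the other components. So the $2^{i-1}$ functions $u_E$ are linearly independent. Since $i$ is arbitrary, the theorem follows.
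\end{proof}

\begin{proof}[Proof of Theorem~\ref{riem}]
Let $(X,g,e^{-f}dvol)$ be the space just constructed in dimension $n-2\geq3$ with $N=2$. On $M=X\times S^2$ consider the complete metric
\[
\hat g=g+\delta^2e^{-f}g_{S^2}.
\]
Its Ricci tensor has no mixed terms and equals $Ric_f^2$ on vectors tangent to $X$. On unit vectors tangent to $S^2$ it equals
\[
\delta^{-2}e^{f}-\tfrac12\big(\abs{\nabla f}^2-\Delta f\big)\geq e^f\big(\delta^{-2}-\tfrac12\Theta\big).
\]
Since $\Theta$ is bounded, this is nonnegative for a small constant $\delta$. The distance in $M$ from a point over $o$ differs from the distance in $X$ by at most the diameter of the fiber over $o$. Hence $M$ has the required curvature bound. It has the same ends as $X$. On functions pulled back from $X$ the Laplacian of $\hat g$ is $\Delta_f$, and the Dirichlet integrals agree up to a constant factor. The theorem now follows from Theorem~\ref{weighted}.
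\end{proof}

\section{Proof of Theorem 3}

Here we follow the plan of Brighton's gradient estimate, which combines the Bochner formula, a cut-off function and the comparison theorem for $\Delta_fr$. When negative curvature is confined to a compact set, the argument shows that the gradient of a bounded f-harmonic function attains its maximum on that set.

\begin{proof}[Proof of Theorem~\ref{finite}]
Choose $R_0\geq1$ so that $Ric_f\geq0$ outside $K=\overline{B(o;R_0)}$. Let $u$ be f-harmonic with $\abs{u}\leq1$, and put $W=\abs{\nabla u}^2$. We claim that
\begin{equation}\label{maxK}
\sup_MW=\max_KW .
\end{equation}

Along a minimizing geodesic from $o$ we have $(\Delta_fr)'\leq-Ric_f(\partial_r,\partial_r)$; see \cite{WW}. Since $Ric_f$ is bounded below on $K$, it follows that $\Delta_fr\leq C$ for $r\geq1$, in the barrier sense. Fix a smooth nonincreasing function $\xi$ with $\xi=1$ on $[0,1]$ and $\xi=0$ on $[2,\infty)$. For $R\geq R_0$ put $\phi=\xi(r/R)$. Then $\abs{\nabla\phi}^2\leq C/R^2$ and $\Delta_f\phi\geq-C/R$.

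Let $0<\epsilon\leq\frac14$, and suppose that $\phi^2We^{\epsilon u^2}$ has a positive maximum at a point $x\notin K$. By Calabi's trick we may assume that $r$ is smooth at $x$. The Bochner formula gives
\[
\Delta_fW\geq2\abs{\hess u}^2\geq\frac{\abs{\nabla W}^2}{2W},\qquad\text{so}\qquad\Delta_f\log W\geq-\tfrac12\abs{\nabla\log W}^2 .
\]
At $x$ we have $\nabla\log W=-2\epsilon u\nabla u-2\nabla\log\phi$. Since $\Delta_fu^2=2W$, we obtain
\begin{equation}
0\geq\Delta_f\big(\log W+\epsilon u^2+2\log\phi\big)\geq(2\epsilon-4\epsilon^2)W-6\frac{\abs{\nabla\phi}^2}{\phi^2}+2\frac{\Delta_f\phi}{\phi}.
\end{equation}
Hence $\phi^2W\leq C/(\epsilon R)$ at $x$. Wherever the maximum is attained, we conclude that
\[
W\leq e^{\epsilon}\max\Big\{\max_KW,\ \frac{C}{\epsilon R}\Big\}\qquad\text{on } B(o;R).
\]
Letting $R\to\infty$ and then $\epsilon\to0$ proves \eqref{maxK}. By scaling, \eqref{maxK} holds for every bounded f-harmonic function.

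It follows that $\max_K\abs{\nabla u}$ is a norm on the space of bounded f-harmonic functions with $u(o)=0$, and that the functions in its unit ball are $1$-Lipschitz on $M$. They are therefore uniformly bounded on $B(o;R_0+1)$, and by interior elliptic estimates they form a precompact subset of $C^1(K)$. A normed space with a totally bounded unit ball is finite dimensional, and the theorem follows.
\end{proof}

\section{Acknowledgements}
Several of the tools above come from earlier work. The effect of a time change on Bakry-Emery curvature is due to Sturm \cite{St}, and Carron, Mondello and Tewodrose \cite{CMT} used it to redistribute negative curvature. The slow deformation of a cross section in Step 4 is in the spirit of Perelman \cite{Pe} and Colding and Naber \cite{CN}. The passage from a weight to a small sphere factor is that of Lott \cite{Lott}. The construction of harmonic functions from ends follows Li and Tam \cite{LT92}.

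\end{document}
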